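\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Larger Plane Subspace Codes in $\PG(6,\F_q)$]
{Larger Subspace Codes in the Setting of a $q$-Analogue of the Fano Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\A_q(7,4;3)$ be the largest number of $3$-dimensional subspaces
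  of $\F_q^7$ no two of which share a $2$-dimensional subspace. The
  best lower bound known for general $q$ has been
  $q^8+q^5+q^4+q^2-q$, due to Honold and Kiermaier. We give an
  explicit construction showing that
  $\A_q(7,4;3)\geq q^8+q^5+2q^4+q^2+1$ for every prime power $q$. For
  $q\geq4$ we prove that no code containing the expurgated Gabidulin
  code of Honold and Kiermaier has more than
  $q^8+q^5+2q^4+q^3+2q^2$ codewords, so that within this class our
  three leading terms are best possible. We also raise the ternary
  record from $6978$ to $6995$, without the use of a computer. The
  existence of a $q$-analogue of the Fano plane is not decided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The seven lines of the Fano plane are $3$-subsets of a $7$-set, and
they cover each $2$-subset exactly once. Replacing sets by vector
spaces over $\F_q$ and cardinalities by dimensions leads to the notion
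of a \emph{$q$-analogue of the Fano plane}: a set of planes of
$\PG(6,\F_q)$ covering each line exactly once. Thomas \cite{thomas}
raised the question of its existence for $q=2$. Steiner systems over
finite fields have since been found in dimension $13$ for $q=2$
\cite{beovw}, and in all sufficiently large admissible dimensions for
every $q$ \cite{kss}. In dimension $7$, however, the question is open
for all $q$; see \cite{kurz26}. It is therefore natural to ask how
close to an exact cover one can get.

\begin{definition}
  A \emph{plane subspace code}, or just \emph{code}, is a set of planes
  of $\PG(6,\F_q)$ covering each line at most once. The maximum size
  of a code is denoted by $\A_q(7,4;3)$.
\end{definition}

Counting lines gives
\begin{equation}\label{eq:fano}
  \A_q(7,4;3)\leq q^8+q^6+q^5+q^4+q^3+q^2+1,
\end{equation}
and the codes attaining this bound are precisely the $q$-analogues of
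the Fano plane.

Lower bounds have been studied since Koetter and Kschischang \cite{kk}
introduced subspace codes into network coding. Their lifted Gabidulin
code has size $q^8$, and Trautmann and Rosenthal \cite{tr} enlarged it
to size $q^8+q^4+q^3+2q^2+q+1$. Honold, Kiermaier and Kurz \cite{hkk}
discovered, in $\PG(5,\F_q)$, that it pays to delete part of a lifted
Gabidulin code and regroup the lines set free into other planes; see
\cite{ahl} for later developments of this method. In \cite{hk}, Honold
and Kiermaier applied it to $\PG(6,\F_q)$. They passed to an expurgated
code $\cL_0$ of size $q^8-q^7+q^3$, augmented it to a code $\cC_0$ of
size $q^8+q^5-q$, and by extending $\cC_0$ obtained
\begin{equation}\label{eq:old}
  \A_q(7,4;3)\geq q^8+q^5+q^4+q^2-q.
\end{equation}
To our knowledge \eqref{eq:old} has not been improved for any
$q\geq4$; cf.\ the survey \cite{survey}. For the two smallest fields
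the records, as reported in \cite{kurz26}, rest on computer searches.
They are $\A_2(7,4;3)\geq333$ \cite{hkkw} and $\A_3(7,4;3)\geq6978$,
the latter obtained by adding one plane to a code from \cite{hk}.

In this paper we construct, for every $q$, a code showing that
\begin{equation}\label{eq:new}
  \A_q(7,4;3)\geq q^8+q^5+2q^4+q^2+1
\end{equation}
(Theorem~\ref{thm:main} in Section~\ref{sec:back}). This exceeds
\eqref{eq:old} by $q^4+q+1$. The code $\cC_0$ admits two kinds of
additional planes, at most about $q^4$ of each kind, and
\eqref{eq:old} uses essentially only the first. The second kind
consists of planes meeting a special solid $S$ in a line. To add many
of these to $\cC_0$ one needs large partial spreads inside Singer line
orbits of $\PG(3,\F_q)$, a problem left open in \cite{hk}. We avoid
that problem by undoing a small part of the passage from the Gabidulin
code to $\cC_0$. At a cost of $q^3$ codewords this makes room for a
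codeword through \emph{every} line of $S$, along with $q^4-q^2$ planes
of the first kind.

In Section~\ref{sec:ternary} we show that $\A_3(7,4;3)\geq6995$
(Theorem~\ref{thm:ternary}). The best known lower bound is thus
improved for all $q\geq3$, though not for $q=2$:
\[
  \begin{array}{|l||c|c|c|}
    \hline
    q&3&4&5\\\hline\hline
    \text{previous lower bound}&6978&66828&394395\\\hline
    \text{new lower bound}&6995&67089&395026\\\hline
    \text{upper bound \eqref{eq:fano}}&7651&70993&410151\\\hline
  \end{array}
\]
In Section~\ref{sec:limit} we prove for $q\geq 4$ that a code
containing $\cL_0$ can exceed \eqref{eq:new} by at most $q^3+q^2-1$
(Theorem~\ref{thm:upper}). Sections~\ref{sec:prelim}
and~\ref{sec:exp} develop what we need of the setting of \cite{hk}, with
full proofs.

Throughout, points, lines, planes and solids are $\F_q$-subspaces of
dimension $1$, $2$, $3$ and $4$, and two subspaces are called disjoint
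if their intersection is $\{0\}$.

\section{Algebraic Preliminaries}\label{sec:prelim}

Put $K=\F_{q^4}$, let $\Tr\colon K\to\F_q$ be the trace, and let $W$ be
its kernel. As in \cite{hk}, the ambient space is $V=W\times K$ and
the special solid is $S=\{0\}\times K$. We identify $S$ with $K$. The
letter $Z$ is reserved for lines of $W$.

The map $\delta(x,y)=xy^q-x^qy$ is $\F_q$-bilinear and alternating on
$K$, and it vanishes only if $x,y$ are linearly dependent. Hence each
line $L=\langle x,y\rangle$ of $K$ determines a point
$\delta(L)=\F_q\delta(x,y)$. The map $\wp(y)=y^q-y=\delta(1,y)$ has
kernel $\F_q$ and image $W$. We fix an $\F_q$-linear map
$h\colon W\to K$ with $\wp(h(x))=x^q$. Then $K=\F_q\oplus h(W)$, so that
\[
  \F_qx\mapsto L_x=\langle1,h(x)\rangle
\]
is a bijection from the points of $W$ to the lines of $K$ through the
point $\F_q$. We also fix $\epsilon\in K^\times$ with
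$\epsilon^q=-\epsilon$, and note that $\epsilon\in W\cap\F_{q^2}$.
Finally, we define an alternating form on $W$ by
\[
  \omega(a,b)=\Tr\bigl(ah(b)-bh(a)\bigr),
\]
and write $\cZ$ for the set of the $q^2$ lines of $W$ not containing
$\epsilon$.

\begin{lemma}\label{lma:basic}\leavevmode
  \begin{enumerate}[(i)]
  \item The map $Z\mapsto\delta(Z)$ is a bijection from the lines of
    $W$ to the points of a plane $W'\subset K$. For
    $x\in W\setminus\{0\}$ it takes the lines through $\F_qx$ to the
    points of the line $\delta(x,W)$.
  \item The line $M=\delta(\epsilon,W)$ equals
    $\{z\in K;z^{q^2}=-z\}$. In particular it is an
    $\F_{q^2}$-subspace of $K$.
  \item The radical of $\omega$ is $\F_q\epsilon$. For
    $Z=\langle a,b\rangle\in\cZ$ the element
    \[
      \rho(Z)=\delta(a,b)/\omega(a,b)\in K^\times
    \]
    is well defined, and $\rho$ is a bijection from $\cZ$ to an
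    additive coset $R\neq M$ of $M$ in $W'$.
  \item The map $(Z,Z')\mapsto\rho(Z)/\rho(Z')$ is a bijection from
    the ordered pairs of distinct members of $\cZ$ to
    $K\setminus\F_{q^2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Every element of $\bigwedge^2W$ is decomposable. Hence $\delta$
  induces an injective linear map $\bigwedge^2W\to K$, which gives~(i).
  For $x\in W$ the element $z=\delta(\epsilon,x)=\epsilon(x+x^q)$
  satisfies $z+z^{q^2}=\epsilon\Tr(x)=0$, and (ii) follows by
  comparing dimensions.

  For (iii) put $y=h(a)$ and $z=h(b)$. Then
  \[
    \Tr(by)=\Tr\bigl((z^q-z)y^q\bigr)=\Tr\bigl(z(y-y^q)\bigr)=-\Tr(a^qz),
  \]
  so $\omega(a,b)=\Tr\bigl((a+a^q)h(b)\bigr)$. Since $a+a^q\in W$ and
  $K=\F_q\oplus h(W)$, this vanishes for all $b$ iff $a+a^q=0$, that
  is, iff $a\in\F_q\epsilon$. As a linear form on $\bigwedge^2W$,
  $\omega$ therefore has kernel $\epsilon\wedge W$. The elements on
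  which it takes the value $1$ form a coset of this kernel and
  represent each member of $\cZ$ once. Applying $\delta$ gives~(iii).

  For (iv) regard $K$ as an affine plane over $\F_{q^2}$. Then $R$ and
  $tR$, $t\in K^\times$, are affine lines missing the origin. If
  $t\notin\F_{q^2}$, they have different directions and meet in exactly
  one element. If $t\in\F_{q^2}\setminus\{1\}$, they are parallel and
  distinct. The quotient $1$ arises only from $Z=Z'$.
\end{proof}

We will also use the following observation. If $cU=U$ for a subspace
$U\subseteq K$, then $U$ is a vector space over $\F_q(c)$. For a plane
$U$ this forces $c\in\F_q$.

\section{The Expurgated Code and its Collisions}\label{sec:exp}

The \emph{lifted Gabidulin code} $\cL$ consists of the graphs of the
$q^8$ maps $W\to K$, $x\mapsto a_0x+a_1x^q$, with $a_0,a_1\in K$. A line
disjoint from $S$ is the graph of a linear map
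$Z=\langle a,b\rangle\to K$. Since $\delta(a,b)\neq0$, it lies in
exactly one member of $\cL$. Among these members are the planes
\[
  G(r,u)=\bigl\{(x,r\delta(u,x));x\in W\bigr\},\qquad r,u\in K^\times.
\]
Comparing coefficients shows that $G(r,u)=G(r',u')$ iff
$(r',u')=(\lambda r,u/\lambda)$ for some $\lambda\in\F_q^\times$.
Hence the $q^4-1$ sets
\[
  \cG_r=\{G(r,u);\Tr(u)=1\},\qquad r\in K^\times,
\]
are pairwise disjoint and of size $q^3$. Deleting all of them from
$\cL$ leaves the \emph{expurgated code} $\cL_0$ of \cite{hk}, of size
$q^8-q^7+q^3$.

For $r\in K^\times$ and $u\in K\setminus Z$ we call
\[
  N(r,Z,u)=\bigl\{(x,r\delta(u,x)+y);x\in Z,\ y\in r\delta(Z)\bigr\}
\]
an \emph{$N$-plane}. It meets $S$ in the point $r\delta(Z)$. The map
$z\mapsto\delta(z,\cdot)$ is an isomorphism $Z\to\Hom(Z,\delta(Z))$.
So the $q^2$ lines of $N(r,Z,u)$ disjoint from $S$ are the lines
$G(r,u')\cap(Z\times K)$ with $u'\in u+Z$. In particular,
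$N(r,Z,u)=N(r',Z',u')$ iff $Z'=Z$, $r'=\lambda r$ and
$\lambda u'\in u+Z$ for some $\lambda\in\F_q^\times$. Put
\[
  \cN_r=\{N(r,Z,u);Z\subset W,\ \Tr(u)=1\},\qquad
  \cN=\biguplus_{r\in K^\times}\cN_r.
\]
Then $\#\cN_r=q^3+q^2+q$, and
\begin{equation}\label{eq:exchange}
  \text{$\cG_r$ and $\cN_r$ cover the same lines disjoint from $S$,
    each exactly once.}
\end{equation}
The $N$-planes outside $\cN$ are those with $u\in W$. Their lines
disjoint from $S$ are covered by $\cL_0$.

Exchanging $\cG_r$ for $\cN_r$ is the basic move of \cite{hkk,hk}. Its
drawback is that two members of $\cN$ may share a \emph{tangent}, by
which we mean a line meeting $S$ in exactly one point. To describe
these collisions we introduce the solids
\[
  T_t=\bigl\{(x,ty);x\in W,\ y\in K,\ \wp(y)=x^q\bigr\},\qquad t\in K^\times.
\]
We have $T_t\cap S=\F_qt$. For a line $Z$ and a point $\F_qx$ of $W$
we write $T_t[Z]$ for the plane $T_t\cap(Z\times K)$ and $T_t[x]$ for
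the tangent $T_t\cap(\F_qx\times K)$. The tangents $T_t[x]$ will be
called \emph{critical}.

\begin{lemma}\label{lma:normal}
  Let $p\in K^\times$, and let $Z$ be a line of $W$. The planes
  $N(r,Z,u)$ meeting $S$ in $\F_qp$ are precisely the planes
  \[
    E(p,Z,\sigma)=\bigl\{(x,py);x\in Z,\ y\in K,\ \wp(y)=\sigma x^q\bigr\},
  \]
  where $\sigma\in K^\times$ and $\sigma Z^q\subseteq W$.\footnote{The
    parameter $\sigma$ is a version of the $\sigma$-invariant of
    \cite{hk} which keeps track of scalar factors.}
  The plane $T_p[Z]=E(p,Z,1)$ belongs to $\cN_{p/\rho(Z)}$ if
  $Z\in\cZ$, and does not belong to $\cN$ if $\epsilon\in Z$.
\end{lemma}
\begin{proof}
  Let $Z=\langle a,b\rangle$. Given $\sigma$, choose $y_a,y_b$ with
  $\wp(y_a)=\sigma a^q$ and $\wp(y_b)=\sigma b^q$, and put
  $u=ay_b-by_a$. Then $u^q=a^qy_b-b^qy_a$, whence
  \begin{equation}\label{eq:u}
    \delta(u,a)=y_a\delta(a,b),\qquad\delta(u,b)=y_b\delta(a,b).
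  \end{equation}
  As $y_a\notin\F_q$, we have $u\notin Z$, and \eqref{eq:u} says that
  $E(p,Z,\sigma)=N\bigl(p/\delta(a,b),Z,u\bigr)$. The trace form being
  nondegenerate, there are $q^2-1$ admissible values of $\sigma$, and
  they give distinct planes. There are also just $q^2-1$ planes
  $N(r,Z,u)$ through $\F_qp$, one for each nonzero element of $K/Z$.
  This proves the first assertion. For $\sigma=1$ we may take
  $y_a=h(a)$ and $y_b=h(b)$. Then $\Tr(u)=\omega(a,b)$, and
  Lemma~\ref{lma:basic}(iii) gives the second.
\end{proof}

\begin{lemma}\label{lma:collision}
  A non-critical tangent lies in at most one $N$-plane. A critical
  tangent $T_t[x]$ determines $t$ and $\F_qx$, and the $N$-planes
  containing it are the planes $T_t[Z]$ with $x\in Z$.
\end{lemma}
\begin{proof}
  Write the tangent as $\ell=\langle(0,p),(x,py)\rangle$ and put
  $\sigma=\wp(y)/x^q$. Once $p$ is fixed, $\sigma$ depends only on
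  $\ell$. The tangent is critical iff $\sigma\in\F_q^\times$, and then
  $\ell=T_t[x]$ holds exactly for $t=\sigma p$. By
  Lemma~\ref{lma:normal}, an $N$-plane containing $\ell$ has the form
  $E(p,Z,\sigma)$ with $x\in Z$. For $\sigma\in\F_q^\times$ this plane
  is $T_{\sigma p}[Z]$. If two different lines $Z$ occur, then
  $\sigma\neq0$ and $\sigma W=\sigma W^q\subseteq W$, so that
  $\sigma\in\F_q^\times$.
\end{proof}

Consequently, no member of
\[
  \cN_r^*=\cN_r\setminus\bigl\{T_{r\rho(Z)}[Z];Z\in\cZ\bigr\}
\]
contains a critical tangent, and $\#\cN_r^*=q^3+q$. Exchanging $\cG_r$
for $\cN_r^*$ thus gains $q$ codewords. Doing so for every $r$ produces
the code $\cC_0$ of \cite{hk}, of size $q^8+q^5-q$.

\section{Putting Planes Back}\label{sec:back}

We now consider two types of planes meeting $S$ in a line. For
$r,t\in K^\times$ and a point $\F_qx$ of $W$ put
\[
  P(r,x)=\bigl\{(\Tr(u)x,r\delta(u,x));u\in K\bigr\},\qquad
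  Q(t,x)=\F_qx\times tL_x.
\]
Both planes lie in $\F_qx\times K$, and they meet $S$ in
$r\delta(x,W)$ and $tL_x$, respectively. The planes $Q(t,x)$ are the
ones used in \cite[Sect.~6]{hk}. The planes $P(r,x)$ cannot be added
to $\cC_0$, but they become available when $\cN_r^*$ is exchanged back
for $\cG_r$.\footnote{The map
  $u\wedge v\mapsto(\Tr(u)v-\Tr(v)u,r\delta(u,v))$ embeds the Klein
  quadric in $V$. Its two systems of planes become
  $\cG_r\cup\{P(r,x);x\in W\setminus\{0\}\}$ and $\cN_r\cup\{rW'\}$. We
  shall not need this. For the use of Klein quadrics in codes in
  $\PG(5,\F_q)$ see \cite{cp}.}

\begin{lemma}\label{lma:PQ}\leavevmode
  \begin{enumerate}[(i)]
  \item Every tangent in $P(r,x)$ lies in a member of $\cN_r$. If it is
    critical, it equals $T_{r\rho(Z)}[x]$ for some $Z\in\cZ$ with
    $x\in Z$.
  \item We have $L_\epsilon=\F_{q^2}$, and
    $L_x=\delta(x,W)/\delta(\epsilon,x)$ for $x\notin\F_q\epsilon$.
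  \item If a tangent in $Q(t,x)$ lies in a member of $\cN$, then
    $x\notin\F_q\epsilon$ and the tangent equals $T_{\lambda t}[x]$
    for some $\lambda\in\F_q^\times$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) By Lemma~\ref{lma:basic}(i), the tangent is spanned by a vector
  $(x,r\delta(u,x))$ with $\Tr(u)=1$ and a point $r\delta(Z)$ of $S$
  with $x\in Z$. So it lies in $N(r,Z,u)\in\cN_r$. If it equals
  $T_s[x]$, then $N(r,Z,u)=T_s[Z]$ by Lemma~\ref{lma:collision}, and
  Lemma~\ref{lma:normal} gives $Z\in\cZ$ and $s=r\rho(Z)$.

  (ii) The element $y=h(\epsilon)$ satisfies $y^q=y-\epsilon$, hence
  $y^{q^2}=y$. For $x\notin\F_q\epsilon$ apply \eqref{eq:u} with
  $(a,b)=(\epsilon,x)$ and $\sigma=1$. This gives
  $h(x)=\delta(u,x)/\delta(\epsilon,x)$, where
  $\Tr(u)=\omega(\epsilon,x)=0$. So the line
  $\delta(x,W)/\delta(\epsilon,x)$ contains both $1$ and $h(x)$.

  (iii) By (ii) and Lemma~\ref{lma:basic}(ii) we have
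  $tL_x=r\delta(x,W)$ for some $r\in K^\times$, and if
  $x\notin\F_q\epsilon$ we take $r=t/\delta(\epsilon,x)$. The tangent
  $\ell$ in question is spanned by a vector $(x,r\delta(u,x))$ with
  $u\in W$ and a point $r\delta(Z)$ of $S$ with $x\in Z$. We have
  $u\notin Z$, since otherwise $\ell$ would contain $(x,0)$, which lies
  in no $N$-plane by Lemma~\ref{lma:normal}. Thus $\ell$ lies in
  $N(r,Z,u)\notin\cN$ as well as in a member of $\cN$. By
  Lemma~\ref{lma:collision}, $\ell=T_s[x]$ for some $s$, and the two
  planes are $T_s[Z]$ and $T_s[Z']$ with $x\in Z'$. By
  Lemma~\ref{lma:normal}, $\epsilon\in Z$ and $\epsilon\notin Z'$.
  Hence $x\notin\F_q\epsilon$, $Z=\langle\epsilon,x\rangle$, and
  $\F_qs=r\delta(Z)=\F_qt$.
\end{proof}

In view of this lemma we say that each plane in the following table
\emph{occupies} the critical tangents listed next to it.
\[
  \begin{array}{|l||l|}
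    \hline
    P(r,x)&T_{r\rho(Z)}[x]\text{ for }Z\in\cZ\text{ with }x\in Z\\\hline
    Q(t,x),\ x\notin\F_q\epsilon&T_{\lambda t}[x]\text{ for }
      \lambda\in\F_q^\times\\\hline
    Q(t,\epsilon)&\text{none}\\\hline
    T_t[Z],\ Z\in\cZ&T_t[x]\text{ for }x\in Z\setminus\{0\}\\\hline
  \end{array}
\]
Both of our constructions are instances of the next lemma.

\begin{lemma}\label{lma:assemble}
  Let $Y\subseteq K^\times$. Let $\cP$ be a set of planes $P(r,x)$ with
  $r\in Y$, let $\cQ$ be a set of planes $Q(t,x)$, and let $\cT$ be a
  set of planes $T_t[Z]$ with $Z\in\cZ$ and $t/\rho(Z)\notin Y$. Assume
  that
  \begin{enumerate}[(a)]
  \item the members of $\cP\cup\cQ$ meet $S$ in distinct lines;
  \item distinct members of $\cQ$ with the same point $\F_qx$ meet $S$
    in disjoint lines;
  \item no critical tangent is occupied by two members of
    $\cP\cup\cQ\cup\cT$.
  \end{enumerate}
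  Then
  \[
    \cC=\cL_0\cup\bigcup_{r\in Y}\cG_r\cup\bigcup_{r\notin Y}\cN_r^*
    \cup\cP\cup\cQ\cup\cT
  \]
  is a code of size $q^8+q^5-q-q\cdot\#Y+\#(\cP\cup\cQ)+\#\cT$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lma:normal}, each member of $\cT$ lies in
  $\cN_r\setminus\cN_r^*$ for some $r\notin Y$. This gives the size of
  $\cC$. Together with \eqref{eq:exchange} it also shows that lines
  disjoint from $S$ are covered at most once, since the members of
  $\cP\cup\cQ$ contain no such line. Lines in $S$ are covered at most
  once by~(a).

  Suppose that a tangent $\ell\subset\F_qx\times K$ lies in two members
  of $\cC$. By (b), one of them is not in $\cQ$. That one belongs to
  $\cN$ or to $\cP$, so by Lemma~\ref{lma:PQ}(i) $\ell$ lies in some
  $N\in\cN_r$. If $\ell$ is critical, then both members belong to
  $\cP\cup\cQ\cup\cT$. By Lemmas~\ref{lma:collision} and~\ref{lma:PQ}
  both occupy $\ell$, contrary to~(c). If $\ell$ is not critical, then
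  $N$ is the only $N$-plane containing it, and by Lemma~\ref{lma:PQ}
  the two members can only be $N$ and $P(r,x)$. But $N\in\cC$ requires
  $r\notin Y$, while $P(r,x)\in\cC$ requires $r\in Y$.
\end{proof}

We apply the lemma to the set $Y$ of those $r$ for which $\cN_r$ has a
member inside the solid $T_1$.

\begin{theorem}\label{thm:main}
  For every prime power $q$ there is a plane subspace code in
  $\PG(6,\F_q)$ of size
  \[
    q^8+q^5+2q^4+q^2+1.
  \]
  It contains $\cL_0$ and covers every line of $S$.
\end{theorem}
\begin{proof}
  Put
  \begin{align*}
    Y&=\{1/\rho(Z');Z'\in\cZ\},\\
    \cP&=\bigl\{P(1/\rho(Z'),x);Z'\in\cZ,\ x\in W\setminus Z'\bigr\},\\
    \cQ&=\bigl\{Q(t,x);t\in\F_{q^2}^\times,\ x\in W\setminus\{0\}\bigr\},\\
    \cT&=\bigl\{T_{\rho(Z)/\rho(Z')}[Z'];Z,Z'\in\cZ,\ Z\neq Z'\bigr\}.
  \end{align*}
  By Lemma~\ref{lma:basic} we have $\#Y=q^2$ and $\#\cT=q^4-q^2$. The
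  members of $\cT$ are of the kind allowed in
  Lemma~\ref{lma:assemble}. Indeed, let $t=\rho(Z)/\rho(Z')$ with
  $Z\neq Z'$. If $t/\rho(Z')$ were in $Y$, then also
  $t=\rho(Z')/\rho(Z'')$ for some $Z''\in\cZ$, contradicting
  Lemma~\ref{lma:basic}(iv). We now check the three conditions.

  (a) Fix $Z'\in\cZ$. By Lemma~\ref{lma:basic}(i), the planes
  $P(1/\rho(Z'),x)$ with $x\notin Z'$ meet $S$ in the $q^2$ lines of
  the plane $W'/\rho(Z')$ that miss its point $\F_q$. Each such line
  spans this plane together with $\F_q$. The $q^2$ planes
  $W'/\rho(Z')$ are distinct, because a quotient of two different
  elements of $R$ is never in $\F_q$. None of them contains
  $\F_{q^2}$, since otherwise $W'$ would contain
  $\F_{q^2}\rho(Z')+M=K$. Thus $\cP$ consists of $q^4$ planes, meeting
  $S$ in distinct lines disjoint from the line $\F_{q^2}$.

  For $x\notin\F_q\epsilon$ and $t\in\F_{q^2}^\times$ the line $tL_x$
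  meets $\F_{q^2}$ exactly in $\F_qt$. It therefore determines $\F_qt$
  and $\F_qx$. For $x=\epsilon$ we get the single plane
  $\F_q\epsilon\times\F_{q^2}$. This proves (a), and shows that
  \[
    \#(\cP\cup\cQ)=q^4+(q+1)(q^2+q)+1=q^4+q^3+2q^2+q+1=\gauss{4}{2}{q},
  \]
  which is the number of lines of $S$.

  (b) For $x\notin\F_q\epsilon$ the elements $1,h(x)$ form a basis of
  $K$ over $\F_{q^2}$. So for $t,t'\in\F_{q^2}^\times$ the lines $tL_x$
  and $t'L_x$ are disjoint unless $\F_qt=\F_qt'$.

  (c) Consider a critical tangent $T_t[x]$. A plane
  $P(1/\rho(Z'),x)\in\cP$ occupies it only if $t=\rho(Z)/\rho(Z')$ with
  $x\in Z\setminus Z'$, and then $t\notin\F_{q^2}$. So if
  $t\in\F_{q^2}$, the only possible occupant is $Q(t,x)$. If
  $t\notin\F_{q^2}$, then $t=\rho(Z)/\rho(Z')$ for a unique pair
  $(Z,Z')$, and the only possible occupants are $P(1/\rho(Z'),x)$ and
  $T_t[Z']$. The first belongs to $\cP$ only if $x\notin Z'$, and the
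  second occupies $T_t[x]$ only if $x\in Z'$.

  Lemma~\ref{lma:assemble} now yields a code of size
  \begin{multline*}
    (q^8+q^5-q)-q^3+(q^4+q^3+2q^2+q+1)+(q^4-q^2)\\
    =q^8+q^5+2q^4+q^2+1,
  \end{multline*}
  as claimed.
\end{proof}

\section{The Ternary Case}\label{sec:ternary}

For $q=3$ Theorem~\ref{thm:main} gives $6976$, and it is better to take
$Y=\emptyset$. Honold and Kiermaier \cite[Sect.~6]{hk} found partial
spreads which allow $114$ planes $Q(t,x)$ to be added to $\cC_0$. They
recorded the upper bound $6801+114+80=6995$ for all extensions of
$\cC_0$, and their search reached $6977$. We use translates of the same
partial spreads, arranged so that each of the $80$ solids $T_t$ can
still contribute a codeword.

\begin{theorem}\label{thm:ternary}
  For $q=3$ the code $\cC_0$ extends to a code of size $6995$. In
  particular, $\A_3(7,4;3)\geq6995$.
\end{theorem}
\begin{proof}
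  Let $K=\F_3(\alpha)$ with $\alpha^4=\alpha^3+1$. The element $\alpha$
  is primitive, and we denote the point $\F_3\alpha^i$ by
  $i\in\mathbb{Z}_{40}$, so that multiplication by $\alpha^i$ becomes
  translation by $i$. Then
  \[
    W=\{5,13,15,20,22,25,26,31,34,35,37,38,39\},
  \]
  the point $\F_3\epsilon$ is $20$, and $L_{20}=\{0,10,20,30\}$. The
  other lines $L_x$ are given in the table below.\footnote{They are the
    lines through the point $0$. The labelling is checked from
    $\delta(L_x)=\F_3x^3$ and the fact that $\delta(L)$ is the product
    of the points of $L$: the entries of $L_x$ add up to $3x$ modulo
    $40$.}
  The table also defines subsets $I_x\subset\mathbb{Z}_{40}$, each a
  union of two residue classes modulo $m$. Within each of the three
  blocks, $L_x$ is the first line of the block translated by $d_x$.
  \[
    \begin{array}{|c||l|c|c|c|c|}
      \hline
      x&L_x&d_x&m&I_x\bmod m&I_x+d_x\bmod m\\\hline\hline
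      22&0,1,28,37&0&8&1,3&1,3\\
      26&0,3,4,31&3&8&2,4&5,7\\
      34&0,27,36,39&39&8&1,7&0,6\\
      38&0,9,12,13&12&8&0,6&4,2\\\hline
      15&0,2,18,25&0&10&0,1&0,1\\
      31&0,7,22,24&22&10&2,3&4,5\\
      35&0,15,17,33&15&10&7,8&2,3\\
      39&0,16,23,38&38&10&8,9&6,7\\\hline
      25&0,5,11,19&0&10&1,4&1,4\\
      5&0,6,14,35&35&10&0,3&5,8\\
      13&0,21,26,32&21&10&6,9&7,0\\
      37&0,8,29,34&29&10&4,7&3,6\\\hline
    \end{array}
  \]
  In Lemma~\ref{lma:assemble} take $Y=\emptyset$ and $\cP=\emptyset$.
  Let $\cQ$ consist of the ten planes $Q(t,\epsilon)$ and the planes
  $Q(\alpha^i,\alpha^x)$ with $x\neq20$ and $i\in I_x$. Then
  $\#\cQ=10+4\cdot10+8\cdot8=114$.

  The sum of the entries of a line, taken modulo $4$, is invariant
  under translation. It shows that $L_{20}$ and the three blocks belong
  to four different translation orbits. The last three orbits have
  length $40$, as their lines are not $\F_9$-subspaces. Condition (a)
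  now follows because no residue is repeated within a block in the last
  column. In each row the eight sums of an entry of $L_x$ and a listed
  residue of $I_x$ are distinct modulo $m$, and the translates of
  $L_{20}$ form a spread. This gives~(b).

  Finally let $\cT$ consist of the $80$ planes $T_{\pm\alpha^i}[Z_i]$,
  $0\leq i<40$, where $Z_i\in\cZ$ is chosen as follows.
  \[
    \begin{array}{|l||l|}
      \hline
      i&Z_i\\\hline\hline
      i\equiv1,3,5\pmod{10}&\{26,35,38,39\}=L_{38}+26\\
      i\equiv0,4,6\pmod{10}&\{22,31,34,35\}=L_{38}+22\\
      i\equiv2,9\pmod{10}&\{5,15,25,35\}=L_{20}+5\\
      i\equiv7\pmod{10},\text{ or }i=18,28&\{13,15,31,38\}=L_{15}+13\\
      i=8,38&\{5,26,31,37\}=L_{13}+5\\\hline
    \end{array}
  \]
  Comparison with the first table shows that $i\notin I_x$ whenever
  $x\in Z_i$, which gives~(c). The resulting code contains $\cC_0$ and
  has size $6801+114+80=6995$.
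\end{proof}

\section{The Limits of the Method}\label{sec:limit}

It is noted in \cite[Sect.~6]{hk} that an extension of $\cC_0$ has at
most $q^8+q^5+2q^4+q^3+2q^2$ codewords. The code of
Theorem~\ref{thm:main} is not an extension of $\cC_0$, so one might
hope to get much further by regrouping the lines of the deleted planes
in yet another way. We show that for $q\geq4$ the same bound holds for
all codes containing $\cL_0$.

Call a line \emph{released} if it lies in a member of some $\cG_r$, and
\emph{ordinary} if it is released and lies in none of the solids $T_t$.
A line of $T_t$ disjoint from $S$ lies in $T_t[Z]$, where $Z$ is its
projection to $W$. By Lemma~\ref{lma:normal} it is released iff
$Z\in\cZ$. By \eqref{eq:exchange}, the ordinary lines are therefore
exactly the lines disjoint from $S$ in the members of the sets
$\cN_r^*$. Their number is $(q^4-1)(q^3+q)q^2$.

\begin{lemma}\label{lma:ordinary}
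  Let $q\geq4$. Let $E$ be a plane meeting $S$ in at most a point, and
  assume that all lines of $E$ disjoint from $S$ are released. Then $E$
  lies in a solid $T_t$ or contains at least $q^2$ ordinary lines.
\end{lemma}
\begin{proof}
  Define $\F_q$-linear maps $\phi,\psi\colon\bigwedge^2E\to K$ by
  \[
    \phi(\xi)=x^qy'-x'^qy,\quad\psi(\xi)=xy'-x'y\quad
    \text{for }\xi=(x,y)\wedge(x',y').
  \]
  Every $\xi\neq0$ represents a line of $E$. If this line lies in
  $G(r,u)$, then $\phi(\xi)=ru^q\delta(x,x')$ and
  $\psi(\xi)=ru\delta(x,x')$. If it is a tangent, say
  $\xi=(x,y)\wedge(0,p)$, then $\phi(\xi)=x^qp$ and $\psi(\xi)=xp$. So
  $\phi$ and $\psi$ are injective, and for $\xi\neq0$ we have
  $\phi(\xi)/\psi(\xi)=u_\xi^{q-1}$, where $u_\xi\in K^\times$ is
  unique up to a factor in $\F_q^\times$ and
  \begin{equation}\label{eq:trace}
    \Tr(u_\xi)=0\iff\xi\text{ represents a tangent.}
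  \end{equation}

  In particular $\phi(\xi)$ and $\psi(\xi)$ have the same norm over
  $\F_q$. With respect to a basis of $\bigwedge^2E$ the two norms are
  ternary quartic forms over $\F_q$. A nonzero form of degree at most
  $q$ cannot vanish on all of $\F_q^3$, so the two forms are equal as
  polynomials. Over $K$ they split into the conjugates of the linear
  forms $\phi$ and $\psi$, respectively. By unique factorization there
  are $c\in K^\times$ and $j\in\{0,1,2,3\}$ such that
  \begin{equation}\label{eq:factor}
    \phi(\xi)=c\,\psi(\xi)^{q^j}\quad\text{for all }\xi.
  \end{equation}
  Here $c$ has norm $1$, so $c=e^{q-1}$ for some $e\in K^\times$. We
  may take $u_\xi=e\,\psi(\xi)^{(q^j-1)/(q-1)}$, and then
  $F(\xi)=\Tr(u_\xi)$ is a ternary form of degree $j$ over $\F_q$.

  \textsl{Case 1}: $E$ is disjoint from $S$. By \eqref{eq:trace}, $F$
  has no nontrivial zero. The Chevalley--Warning theorem excludes
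  $j=1,2$. If $j=3$, each of the four summands of $F$ is a multiple of
  three of the four conjugates of $\psi$. A common zero of two
  conjugates is then a nontrivial zero of $F$ over $K$. But a cubic
  form with a nontrivial zero over a quadratic extension has one over
  the ground field.\footnote{If the zero is not a rational point,
    restrict the form to the rational line joining it to its conjugate.
    The restriction either vanishes identically or has a third root,
    which is rational.}
  Applying this twice excludes $j=3$. Hence $j=0$. Writing $E$ as the
  graph of $f\colon W\to K$, we get from \eqref{eq:factor} that
  $(x^q-cx)f(x')=(x'^q-cx')f(x)$ for all $x,x'\in W$. So $f$ is a
  $K$-multiple of $x^q-cx$ and $E\in\cL$. Since its lines are released,
  $E=G(r,u)$ with $\Tr(u)=1$.

  A line of $E$ that is not ordinary lies in some $T_t$. It is then
  spanned by vectors $(x,ty)$, $(x',ty')$ with $\wp(y)=x^q$ and
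  $\wp(y')=x'^q$. For their wedge product $\xi$, substitution gives
  \[
    \phi(\xi)/t=(\psi(\xi)/t)^q=-\delta(y,y').
  \]
  Thus $\psi(\xi)/t\in\F_qu$, and $L=\langle y,y'\rangle$ satisfies
  $\delta(L)=\F_qu^q$. Moreover $L$ determines $\langle x,x'\rangle$,
  and hence the line of $E$. It suffices to show that there are at most
  $q+1$ such $L$.

  The linear map $\bigwedge^2K\to K$ induced by $\delta$ is surjective,
  since its image contains the planes $\delta(a,K)=a^{q+1}W$,
  $a\in K^\times$, which are not all equal. Its kernel is therefore a
  line, and this line misses the Klein quadric. The preimage of
  $\F_qu^q$ is a plane containing the kernel. Its intersection with the
  quadric contains no line, and so has at most $q+1$ points.

  \textsl{Case 2}: $E\cap S=\F_qp$. Let $Z=\langle a,b\rangle$ be the
  projection of $E$ to $W$. On tangents, \eqref{eq:factor} reads
  $x^qp=c(xp)^{q^j}$ for $x\in Z$. Hence $(a/b)^{q^j}=(a/b)^q$. As
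  $a/b\notin\F_q$, either $j=1$, or $j=3$ and $a/b\in\F_{q^2}$.

  Suppose $j=1$, so that $c=p^{1-q}$. Choose $(a,py_a),(b,py_b)\in E$.
  Then \eqref{eq:factor} gives $a^qy_b-b^qy_a=(ay_b-by_a)^q$, that is,
  $\wp(y_a)/a^q=\wp(y_b)/b^q$. The common value $\sigma$ is nonzero,
  because $Z\times\{0\}$ is not released. So $E=E(p,Z,\sigma)$ is an
  $N$-plane, and since it contains released lines it belongs to some
  $\cN_r$. Either it lies in a solid $T_t$, or it belongs to $\cN_r^*$
  and contains $q^2$ ordinary lines.

  Suppose $j=3$. Then $Z=M$, because $M$ is the only nonzero
  $\F_{q^2}$-subspace of $K$ inside $W$. If $q$ is even, then
  $\epsilon\in M$. All released lines projecting to $M$ are then
  ordinary, and $E$ contains $q^2$ of them.

  It remains to exclude $j=3$ for odd $q$. Up to a factor in
  $\F_q^\times$ we have $u_\xi^q=e^q/\psi(\xi)$. Put
  $U=e^{-q}\psi(\bigwedge^2E)$ and $U_0=e^{-q}pM$. By \eqref{eq:trace},
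  a nonzero $z\in U$ satisfies $1/z\in W$ iff $z\in U_0$. The inverses
  of the nonzero elements of $U_0$ form, together with $0$, an
  $\F_{q^2}$-subspace inside $W$, which must be $M$. Since
  $M\setminus\{0\}$ is closed under inversion, $U_0=M$. As
  $K=\F_{q^2}\oplus M$ and $\dim U=3$, there is some
  $\tau\in U\cap\F_{q^2}^\times$.

  Choose $\lambda\in\F_q^\times$ such that $1-\lambda\epsilon/\tau$ is
  zero or a nonsquare in $\F_{q^2}$. This is clearly possible if
  $\epsilon/\tau\in\F_q$. Otherwise the elements
  $1-\lambda\epsilon/\tau$, $\lambda\in\F_q$, represent all but one of
  the classes in $\F_{q^2}^\times/\F_q^\times$, and $(q+1)/2\geq2$ of
  these classes consist of nonsquares. The square roots of the
  nonsquares of $\F_{q^2}$ lie in $M$, so
  $\tau^2-\lambda\epsilon\tau=\mu^2$ for some $\mu\in M$. Now
  $\tau+\mu\in U\setminus U_0$, and yet
  \[
    \frac1{\tau+\mu}=\frac{\tau-\mu}{\lambda\epsilon\tau}
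    \in\F_q\epsilon+M\subseteq W,
  \]
  a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
  For $q\geq4$, every plane subspace code containing $\cL_0$ has at
  most $q^8+q^5+2q^4+q^3+2q^2$ codewords. The largest such code
  therefore has size $q^8+q^5+2q^4+O(q^3)$.
\end{theorem}
\begin{proof}
  At most $\gauss{4}{2}{q}$ codewords contain a line of $S$. Two planes
  in a solid share a line, so at most $q^4-1$ codewords lie in the
  solids $T_t$. Any other codeword outside $\cL_0$ satisfies the
  hypothesis of Lemma~\ref{lma:ordinary} and contains at least $q^2$
  ordinary lines. Hence there are at most $(q^4-1)(q^3+q)$ of these.
  The total is at most
  \[
    (q^8-q^7+q^3)+(q^4-1)(q^3+q+1)+\gauss{4}{2}{q}
    =q^8+q^5+2q^4+q^3+2q^2.
  \]
  The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have improved the lower bound for $\A_q(7,4;3)$ for all $q\geq3$, and
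determined the largest size of a code containing $\cL_0$ up to a term
of order $q^3$. The new bounds carry over to dimensions $v\geq10$
through the linkage inequality
$\A_q(v,4;3)\geq q^{2(v-7)}\A_q(7,4;3)+\A_q(v-7,4;3)$ of \cite{gt}.

These results fall short of deciding whether a $q$-analogue of the Fano
plane exists. The gap between \eqref{eq:new} and \eqref{eq:fano} is
still of order $q^6$, and we do not know whether
$\A_q(7,4;3)\geq q^8+cq^6$ holds for some $c>0$ and all large $q$. By
Theorem~\ref{thm:upper}, even a larger coefficient of $q^4$ would
require a code that does not contain $\cL_0$.

\end{document}
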